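# Topological localized states in the time-delayed Adler model: Existence, global dynamics and the sign of the interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase kinks of the time-delayed Adler equation describe localized structures (LSs) in an injected laser with optical feedback. Their motion has been modelled by a formal interaction law with numerically determined coefficients. We prove the law for any number of stable LSs and express its causal coefficient through the Evans function. It follows that a stable LS always repels a distant follower. For strong feedback, in an explicit parameter region, we also prove that the LS exists and is stable, and that a large class of initial data converges to an equidistant train. Finally, we locate the boundary between the causal and the anti-causal regime.

## I. Introduction

A long feedback loop lets a nonlinear system store pulses much as an extended medium does [1]. In a laser locked to an injected beam, these localized structures (LSs) are $2\pi$ kinks of the optical phase. Garbin *et al.* observed them, derived the time-delayed Adler equation and reduced it formally to a modified sine-Gordon equation [2]. Yanchuk *et al.* identified temporal LSs with connecting orbits of an advanced equation and classified their spectrum, assuming that such an orbit exists [3]. Munsberg, Javaloyes and Gurevich continued the kinks numerically and obtained a formal, non-reciprocal interaction law for a distant pair [4].

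Later work includes formal interaction equations for delay models of mode-locking, in which a pulse can attract or repel its follower [5]. Bound states have been related to homoclinic bifurcations [6], and a theta neuron with impulsive feedback has been solved exactly [7]. Rigorous reductions are available for partial differential equations [8], with errors measured against the strongest force. To our knowledge, neither the existence of the Adler kinks nor the sign of their interaction has been proved.

In this paper we first treat strong feedback, with no assumption on the distance between kinks. We then prove the interaction law for stable LSs at any feedback strength. For real tail exponents the error is small relative to the forces on each LS, so the weaker force is resolved too. The comparison arguments adapt ideas from sliding states [9] and bistable fronts [10]. The use of the Evans function to orient a homoclinic orbit goes back to Evans [11], and Sandstede and Scheel related such information to the stability of wave trains [12].

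## II. Model

The phase obeys
$$\dot\theta=\Delta-\sin\theta+\chi\sin[\theta(t-\tau)-\theta-\psi],\qquad\chi>0. \tag{1}$$
We work in the locking range $|\gamma|<1$, where $\gamma=\Delta-\chi\sin\psi$. Put $\theta_s=\arcsin\gamma$, $c=\cos\theta_s$ and $\phi=\theta-\theta_s$. Then $\dot\phi=f(\phi)+g(\phi(t-\tau)-\phi)$, with
$$f(\phi)=\gamma-\sin(\theta_s+\phi),\qquad g(D)=\chi[\sin(D-\psi)+\sin\psi].$$
Modulo $2\pi$, the zeros of $f$ are $0$ and $\phi_u=\pi-2\theta_s$, with slopes $-c$ and $c$.

Following [3], an LS with drift $r>0$ is a solution of
$$\dot\Phi=f(\Phi)+g(D),\qquad D(t)=\Phi(t+r)-\Phi(t), \tag{2}$$
with $\Phi(-\infty)=0$ and $\Phi(\infty)=2\pi$. A molecule ends instead at $2\pi N$ with $N\ge2$. The linearization is
$$\mathcal Lu=\dot u-a(t)u-b(t)u(t+r),\qquad b=g'(D),\quad a=f'(\Phi)-b,$$
and $\mathcal L\dot\Phi=0$. At infinity, $b\to B=\chi\cos\psi$ and $a\to A=-c-B$. We assume throughout that $0<|B|<-A$, so that the background is stable for every delay.

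For $|\zeta|\le1$, Rouché's theorem shows that
$$h_\zeta(\sigma)=\sigma-A-\zeta Be^{\sigma r}$$
has exactly one root $\sigma(\zeta)$ with $\Re\sigma\le0$. It is simple and has negative real part. Write $h=h_1$ and $\sigma_+=\sigma(1)=-\lambda$. Let $\sigma_-$ be a root of $h$ with the smallest positive real part $\nu$. The relation $|\sigma-A|=|B|e^{r\Re\sigma}$ shows that there is one such root, real and simple, if $B>0$, and one simple conjugate pair if $B<0$.

Since the background is hyperbolic, $\Phi$, $a$ and $b$ converge exponentially. We use the following *tail property* of linear equations with exponentially convergent coefficients ([13], Proposition 7.2). At either end, an exponentially bounded solution either decays faster than every exponential, or equals a nonzero eigensolution of the limit equation, built from roots with a common real part, plus an exponentially smaller remainder.

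## III. Results

In this section $|\psi|<\pi/2$ and $\Omega=\Delta+\chi>1$. The function $g$ increases on $I=[D_-,D_+]$, where $D_\pm=\psi\pm\pi/2$. We call an LS *cooperative* if $\dot\Phi>0$ and $\sup D<D_+$, so that $\inf b>0$.

Let $G$ equal $g$ on $I$ and be extended by constants on both sides. It is $C^1$ and nondecreasing. For a topological charge $N\ge1$, consider
$$\dot\phi=f(\phi)+G(D),\qquad D=\phi(t-\tau)+2\pi N-\phi(t). \tag{3}$$
A solution with $D\in I$ solves Eq. (1). We first solve Eq. (3) and then show that $D$ stays in $I$.

*Trains.* Equation (3) has no steady state, because $f+G(2\pi N)\ge\Omega-1$. The derivative of a solution obeys a linear equation with a nonnegative delayed coefficient. A constant history therefore gives an increasing solution, and a limit of its translates is a nondecreasing solution $\Theta$ on $\mathbb R$.

If the derivative of such a solution vanished once, it would vanish at all earlier times, giving a steady state. Applying this to limits of translates of $\Theta$ yields $\inf\dot\Theta>0$.

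Any solution can now be written as $\phi(t)=\Theta(t+p(t))$. The mean value theorem gives the exact equation
$$\dot p=\kappa(t)\,[p(t-\tau)-p(t)],\qquad0\le\kappa\le\bar\kappa=\chi\sup\dot\Theta/\inf\dot\Theta. \tag{4}$$
Suppose $p_1\le p\le p_2$ on $[t_0-\tau,t_0]$. On the next delay interval, $p-p_1$ and $p_2-p$ retain at least the fraction $e^{-\bar\kappa\tau}$ of their values at $t_0$. The ranges of $p$ on successive intervals are thus nested and shrink geometrically, so $p$ converges exponentially.

For the solution $\Theta+2\pi$, the function $p$ is bounded on $\mathbb R$ and hence equals a constant $T$. So $\Theta(t+T)=\Theta(t)+2\pi$, and *every solution of Eq. (3) converges to a translate of this equidistant train*.

*The long-period limit.* The train solves Eq. (2), with $G$ in place of $g$, for the drift $R=NT-\tau$. Where $f=\gamma-1$ we have $G(D)>1-\gamma$. Since $\dot\Theta\le\Omega+1$, this gives $R>(1-\gamma)/[\chi(\Omega+1)]$.

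For an upper bound, use
$$f(-D)+g(D)=2\sin\tfrac D2\left[\cos(\theta_s-\tfrac D2)+\chi\cos(\tfrac D2-\psi)\right].$$
The bracket is a sinusoid in $D/2$. It is positive at $D=0$ and at $D=D_+<\pi$, and hence in between. Therefore $f(\phi)+G(2\pi-\phi)>0$ for all $\phi<2\pi$.

Fix $\phi_m\in(\phi_u,2\pi)$ and set $\Theta(0)=\phi_m$. Choose $\epsilon,c_0>0$ with $f(\phi)+G(2\pi-\epsilon-\phi)\ge c_0$ for $\phi\le\phi_m$. Since $\dot\Theta\ge f(\Theta)$, every train exceeds $2\pi-\epsilon$ after a fixed time $t_m$. Thus $\dot\Theta\ge c_0$ on $[t_m-R,0]$, and $T>2\pi/c_0$ implies $R\le t_m+2\pi/c_0$.

Let $\tau/N\to\infty$, so that $T\to\infty$ and, along a subsequence, $R\to r>0$. Fixing $\Theta(0)$ in $(0,\phi_u)$ or in $(\phi_u,2\pi)$ gives two nonconstant limit profiles. Each is nondecreasing and connects zeros of $f$ at most $2\pi$ apart. Its derivative is positive. Otherwise it would be constant on a left half-line, where $D=0$, and then constant everywhere by steps of length $r$.

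If a profile arrives at $\phi_u$, put $y=\phi_u-\Phi$ and integrate over $[t,\infty)$. For any small $\epsilon$ and large $t$,
$$y(t)\le-(c-\epsilon)\int_t^\infty y+(B+\epsilon)\int_t^{t+r}y\le(B-c+2\epsilon)\int_t^{t+r}y .$$
As $y$ decreases, this requires $Br>1$. If a profile leaves $\phi_u$, put $y=\Phi-\phi_u$ and integrate over $(-\infty,t]$. For very negative $t$ this gives $y(t)\ge(B-\epsilon)\int_t^{t+r}y$, which requires $Br\le1$. The two events exclude each other, so at least one profile connects $0$ to $2\pi$.

*Removing the cutoff.* Let $P=f+G(D_+)$, which lies between $\Omega-1$ and $\Omega+1$, and let $S(\phi)=\int_0^\phi dx/P(x)$. For an increasing kink or train $\Phi$ with drift $r$, set
$$s=S(\Phi(t+r)),\qquad Y=(\Omega-1)\,[s-S(\Phi(t))].$$
Then $Y\le D\le Y(\Omega+1)/(\Omega-1)$ and $0<\dot s\le1$. While $Y<D_+$,
$$\frac{dY}{ds}\le(\Omega-1)\Big[1-\frac{\dot\Phi}{P(\Phi)}\Big]\le G(D_+)-G(Y)=\chi[1-\cos(D_+-Y)].$$
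Equivalently,
$$\frac d{ds}\cot\frac{D_+-Y}2\le\chi. \tag{5}$$
One rotation increases $s$ by $2\pi/\sqrt{\Omega^2-1}$. Suppose that
$$\Gamma\equiv\cot\frac{D_+}{\Omega+1}-\frac{2\pi\chi}{\sqrt{\Omega^2-1}}>\cot\frac{D_+}2. \tag{6}$$
A kink starts from $Y=0$. Equation (5) then gives $\sup Y<D_+(\Omega-1)/(\Omega+1)$, so $\sup D<D_+$. The kink is therefore a cooperative LS of the Adler equation.

For $0\le\psi<\pi/2$, concavity gives $1+\sin\psi\ge2D_+/\pi$. Also $\Omega>\chi(1+\sin\psi)-1$. Hence $\Gamma>\cot(\pi/2\chi)-2\pi/\sqrt{1-2/\chi}$ for $\chi>2$. This bound increases with $\chi$ and exceeds $1\ge\cot(D_+/2)$ at $\chi=13$.

*Comparison of profiles.* Let $\Phi$ be cooperative, and let $\Psi$ be any $C^1$ function from $0$ to $2\pi N$, $N\ge1$. Define
$$\mathcal N=f(\Psi)+G(\Psi(t+r')-\Psi)-\dot\Psi.$$
We claim that
$$(\mathcal N\le0,\ r'\ge r)\ \text{ or }\ (\mathcal N\ge0,\ r'\le r)\quad\Longrightarrow\quad r'=r\text{ and }\Psi\text{ is a translate of }\Phi. \tag{7}$$

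In the first case, add a multiple of $2\pi$ so that $\inf\Psi\in[0,2\pi)$, and put $w_x=\Psi-\Phi(\cdot-x)$. Its limits at $\pm\infty$ are nonnegative. At a negative minimum, the increment of $\Psi$ is at least that of $\Phi$, so $f(\Psi)\le f(\Phi(t-x))$. Since $f$ decreases near $0$ and $2\pi$, a small negative minimum requires $t-x$ to lie in a fixed compact set.

As $x\to\infty$, we have $\inf w_x\ge-o(1)$ and $w_x>0$ on that set. Thus $w_x\ge0$ for large $x$, while this fails as $x\to-\infty$. At the least admissible $x$, the same compactness gives a zero $t_0$ of $w_x$.

The inequality $\dot w_x\ge-(1+\chi)w_x$ forces $w_x=0$ for $t\le t_0$. Because $G$ increases strictly near the increments of $\Phi$, the condition $\mathcal N\le0$ then gives $r'=r$ and $w_x=0$ for $t\le t_0+r$. Iteration proves the claim. The second case follows by sliding $\Phi$ from above.

**Result 1.** *Under condition (6), a cooperative LS exists. This includes the whole locking range for $\chi\ge13$ and $0\le\psi<\pi/2$, and any $|\psi|<\pi/2$ for large $\chi$. Whenever a cooperative LS exists, there is no other LS and no molecule with $b\ge0$, whatever its drift.*

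*Basin of the trains.* If a cooperative LS exists, the limit kink found above equals it by (7). Over the rest of its period, a long train varies arbitrarily little. Hence $0<D<D_+$ on every train with large $\tau/N$. By Eq. (4), nearby solutions keep $D\in I$ and converge exponentially.

Now assume (6) and define $d\in(0,D_+)$ by $\cot[(D_+-d)/2]=\Gamma$. Then $d<D_+(\Omega-1)/(\Omega+1)$. The train with $N=1$ depends continuously on $\tau$, by uniqueness and the bound on $R$. As $\tau\to0$ we have $D\to2\pi$, so $\min Y>d$. As $\tau\to\infty$, the mean $2\pi R/T$ of $D$ tends to zero. Some train $\Theta_*$, with drift $R_*$, therefore has $\min Y=d$. By Eq. (5) it satisfies $d\le D\le D_+$.

This one train is a barrier for all $N$ and $\tau$. For a solution of Eq. (3), put
$$q=\Theta_*^{-1}(\phi),\qquad z=\Theta_*^{-1}(\phi(t-\tau)+2\pi N)-q-R_*.$$
As in Eq. (4), there is a bounded $\kappa\ge0$ with
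$$\dot q=1+\kappa z,\qquad\dot z=[\dot q(t-\tau)-1]-\kappa z.$$
The inequalities $\dot q\le1$ and $z\le0$ thus pass from each delay interval to the next, and they imply $D\le D_+$. They hold initially if $D(0)\le d$ and the history satisfies $\dot\phi\le f+g(d)$.

If the mirrored parameters $(-\Delta,\chi,-\psi)$ also satisfy $\Omega>1$ and (6), let $d'$ be their value of $d$. The same argument for $-\phi$ then gives $D\ge D_-$. Otherwise put $d'=0$. In that case $\dot\phi\ge f$ on one delay interval gives $\dot D\ge-(1+\chi)|D|$ on the next, so $D\ge0$ and $\dot\phi\ge f$ persist.

**Result 2.** *If a cooperative LS exists, Eq. (1) has an orbitally exponentially stable train of $N$ equidistant kinks whenever $\tau/N$ exceeds a constant independent of $N$. Under (6), for any $N\ge1$ and $\tau>0$, all Lipschitz histories with*
$$-d'\le\phi(-\tau)+2\pi N-\phi(0)\le d,\qquad g(-d')\le\dot\phi-f(\phi)\le g(d)$$
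*converge exponentially to translates of the same equidistant train of charge $N$.*

This basin is large, since $g(d)=\max g-2\chi/(1+\Gamma^2)$. At $(\Delta,\chi,\psi)=(0,20,0)$ we have $\Gamma>7$, and the slope condition holds if $|\dot\theta+\sin\theta|\le19.2$. Every solution obeys the same bound with $20$. The history may contain overlapping kinks and anti-kinks, and its net charge alone selects the final state.

## IV. Effective interaction law

We now consider any LS with $0<|B|<-A$. A perturbation multiplied by $1/\zeta$ in each round trip obeys
$$\dot u=au+\zeta b\,u(t+r). \tag{8}$$

*The Evans function.* Let $X$ be the fundamental solution of the limit equation that vanishes for $t>0$. The residue theorem gives $X=-e^{\sigma(\zeta)t}/h_\zeta'(\sigma(\zeta))+O(1)$ for $t<0$. Define $U$ by
$$U(t)=e^{\sigma(\zeta)t}+\int_t^\infty X(t-s)\,[(a-A)U(s)+\zeta(b-B)U(s+r)]\,ds.$$
For $e^{-\sigma(\zeta)t}U$, this is a Volterra equation with a bounded kernel and integrable coefficients. Its Neumann series converges uniformly on $\mathbb R$, and
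$$E(\zeta)=\lim_{t\to-\infty}e^{-\sigma(\zeta)t}U(t,\zeta)$$
exists locally uniformly in $\zeta$. It is analytic near the closed unit disc and real for real $\zeta$.

By Gronwall's inequality in backward time, no nonzero solution of Eq. (8) decays superexponentially at $+\infty$. The tail property then shows that every solution bounded there is a multiple of $U$. It also shows that $U$ is localized exactly when $E(\zeta)=0$. The zeros of $E$ are thus the inverse interface multipliers of [3]. We call the LS *stable* if the only zero in $|\zeta|\le1$ is the translational one, $\zeta=1$, and this zero is simple.

From now on $U=U(\cdot,1)$. We have $\dot\Phi=\lambda\alpha_+U$ with $\alpha_+\ne0$. The tails of $\Phi$ are $2\pi-\alpha_+e^{-\lambda t}$ and $\Re(\alpha_-e^{\sigma_-t})$, up to exponentially smaller terms.

The same construction in reversed time gives a solution of the adjoint equation
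$$-\dot V=aV+b(t-r)V(t-r),\qquad V\sim e^{\lambda t}\quad(t\to-\infty).$$
Introduce
$$\langle V,u\rangle=V(t)u(t)-\int_{t-r}^tV(s)b(s)u(s+r)\,ds,\qquad\ell(u)=\int_{\mathbb R}Vb\,u(s+r)\,ds.$$
Differentiation gives $\frac d{dt}\langle V,u\rangle=V\mathcal Lu$. The constant $\langle V,U\rangle$ is zero at $-\infty$ and equals $h'(-\lambda)\lim e^{-\lambda t}V$ at $+\infty$. Hence $V$ is localized, with $V=\Re(\beta e^{-\sigma_-t})+o(e^{-\nu t})$ at $+\infty$.

Differentiating Eq. (8) at $\zeta=1$ gives $\mathcal L\,\partial_\zeta U=bU(t+r)$. Here $\partial_\zeta U$ decays at $+\infty$, and $e^{\lambda t}\partial_\zeta U\to E'(1)$ at $-\infty$. Integration against $V$ yields
$$\ell(U)=-h'(-\lambda)E'(1). \tag{9}$$

*The coefficients.* A predecessor at distance $l$ and a follower at distance $l'$ contribute the tails
$$\Upsilon=-\alpha_+e^{-\lambda(t+l)}+\Re\big(\alpha_-e^{\sigma_-(t-l')}\big).$$
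We show below that the deformation $y$ and the extra delay $\delta$ per round trip obey, to leading order,
$$\mathcal L(y+\Upsilon)=\delta\,b\,\dot\Phi(t+r), \tag{10}$$
where $|y|\le C(e^{\eta_1t}+e^{\eta_2t})$ and $\eta_{1,2}\in(-\lambda,\nu)$. Integration against $V$ leaves $\delta\,\ell(\dot\Phi)=[\langle V,\Upsilon\rangle]_{-\infty}^\infty$. With Eq. (9), this becomes $\delta=F_+e^{-\lambda l}+\Re(F_-e^{-\sigma_-l'})$, where
$$F_+=-\frac1{\lambda E'(1)},\qquad F_-=\frac{\alpha_-\beta\,h'(\sigma_-)}{j\,\ell(\dot\Phi)}. \tag{11}$$
Here $j=1$ for $B>0$ and $j=2$ for $B<0$. The normalization differs from that of [4]. Since $\int V\dot\Phi=r\,\ell(\dot\Phi)$, the overlap formula printed there evaluates to $-F_\pm/r$.

No tail amplitude remains in $F_+$. At $\zeta=0$, Eq. (8) is an ordinary differential equation, and
$$E(0)=\exp\Big[-\int_{\mathbb R}(a-A)\,dt\Big]>0.$$
For a stable LS, $E$ stays positive on $[0,1)$ and has a simple zero at $1$. Therefore $E'(1)<0$ and $F_+>0$.

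To state the law precisely, centre $\Phi$ so that $\dot\Phi(0)\ne0$. Put $T_0=\tau+r$ and $m=\min(\lambda,\nu)$. For positions $t_k$, define
$$l_k=t_k-t_{k-1},\qquad\delta_k=t_k-t_{k-N}-T_0,$$
$$Z(t)=\sum_{k\ge1}\Phi(t-t_k)+\sum_{k\le0}[\Phi(t-t_k)-2\pi].$$
Call a configuration *free* if all $\delta_k$ vanish. Fix $M>m$, arbitrary if $B>0$ and sufficiently close to $m$ if $B<0$.

**Result 3.** *Every stable LS has $F_+>0$. Moreover, there is $\rho<1$, and for every $\epsilon>0$ there are $\epsilon_0,L_0>0$, all independent of $N$ and $\tau$, with the following property. Take a free configuration with gaps at least $L\ge L_0$ and with $t=0$ midway between $t_0$ and $t_1$. Let the history be within $\epsilon_0$ of $Z$. Then there are passage times $t_k$, $k\ge1$, with $\phi(t_k)=\Phi(0)+2\pi(k-1)$, such that $|\phi-Z|\le\epsilon$ and*
$$\big|\delta_k-F_+e^{-\lambda l_k}-\Re(F_-e^{-\sigma_-l_{k+1}})\big|\le\epsilon\,\omega_k+\rho^{t_k/T_0} \tag{12}$$
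*as long as the gaps remain at least $L$. Here $\omega_k=e^{-\lambda l_k}+e^{-\nu l_{k+1}}+e^{-ML}$.*

The last term of (12) is negligible after $O(L)$ round trips. We prove the estimate in five steps.

*(i) The weight.* Let $J=\{\eta:|B|e^{\eta r}<\eta-A\}$. This interval contains $0$, and it equals $(-\lambda,\nu)$ if $B>0$. No root of $h_\zeta$, $|\zeta|\le1$, has its real part in $J$.

For gaps at least $L-1$, let $\ln W_0$ interpolate linearly between the values $\ln\omega_k$ at $t_k$. We have $e^{-ML}\le\omega_k\le Ce^{-mL}$, $\omega_k\ge e^{-\lambda l_k}$ and $\omega_{k-1}\ge e^{-\nu l_k}$. The slope $\eta$ in the $k$th gap thus satisfies
$$|\eta|\le\frac{(M-m)L+C}{l_k},\qquad-\lambda+\frac{mL-C}{l_k}\le\eta\le\nu-\frac{mL-C}{l_k}.$$
Use the first bound if $B<0$ or $l_k\ge2ML/m$, and the second otherwise. For large $L$, all slopes lie in a fixed interval $[\eta_1,\eta_2]\subset J$ with $\eta_1<0<\eta_2$.

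The residual $\mathcal R=f(Z)+g(Z(t+r)-Z)-\dot Z$ is bounded by a sum of products of two distinct tails. In the $k$th gap,
$$|\mathcal R|\le C\big[e^{-2\lambda(t-t_{k-1})-\lambda l_{k-1}}+e^{-\lambda(t-t_{k-1})-\nu(t_k-t)}+e^{-2\nu(t_k-t)-\nu l_{k+1}}\big].$$
Each term is log-linear and at most $W_0$ at both ends of the gap. Hence $|\mathcal R|\le CW_0$.

*(ii) One round trip.* On continuous functions with norm $\sup|y|/(e^{\eta_1t}+e^{\eta_2t})$, define
$$\mathcal Ky(t)=\int_{-\infty}^te^{\int_s^ta}\,b(s)y(s+r)\,ds.$$
Cutting off the output to a bounded interval gives a compact operator. As the interval grows, the norm of the remainder is at most $\rho_1+o(1)$, where $\rho_1=\max_i|B|e^{\eta_ir}/(\eta_i-A)<1$. The spectrum outside radius $\rho_1$ therefore consists of isolated eigenvalues of finite multiplicity.

By the tail property, an eigenvalue $1/\zeta$ with $|\zeta|\le1$ requires $E(\zeta)=0$. So it equals $1$, with eigenfunction $\dot\Phi$. It is simple because $\ell\circ\mathcal K=\ell$ and $\ell(\dot\Phi)\ne0$. Choose $\rho\in(\rho_1,1)$ larger than the radius of the remaining spectrum.

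Suppose now that, for $n\le0$,
$$y_n=\mathcal Ky_{n-1}+\hat\delta_n\dot\Phi,\qquad y_n(0)=0,\qquad\|y_n\|\le C\rho^{\,n}. \tag{13}$$
Projecting onto $\ker\ell$ and iterating from $n=-\infty$ shows that each $y_n$ is a multiple of $\dot\Phi$. Hence $y_n=0$ and $\hat\delta_n=0$.

*(iii) An a priori bound.* Put $\mu=\epsilon_0+e^{-mL/3}$, $W=W_0+\mu\rho^{t/T_0}$ and $w=\phi-Z$, with $w=0$ for $t<-\tau$. Suppose that $t_1,\dots,t_K$ are passage times, and continue the sequence with $\delta_k=0$. For $t>0$,
$$\dot w=\tilde aw+\tilde b\Big\{w(t-\tau)+\sum_k[\Phi(t-t_k+r+\delta_k)-\Phi(t-t_k+r)]\Big\}+\mathcal R, \tag{14}$$
where $\tilde a,\tilde b$ are mean values of the derivatives of the right side of Eq. (1). Also $w(t_k)=O(\omega_k)$ for $1\le k\le K$.

We claim that there are constants $\mu_1$ and $C$ such that, for large $L$, the bounds $|w|,|\delta_k|\le\mu_1$ up to $t_K$ imply
$$|w|\le CW,\qquad|\delta_k|\le CW(t_k)\qquad\text{up to }t_K. \tag{15}$$
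Otherwise there is a sequence with $\mu_1\to0$ and $L\to\infty$ whose optimal constants $\Lambda$ diverge. Since $|w|\le\mu\le W$ for $t\le0$, the value $\Lambda$ is attained at a positive time.

If this time stays within a bounded distance of some $t_k$, set $y_n(s)=w(t_{k+nN}+s)/[\Lambda W(t_k)]$ for $n\le0$, and scale $\delta_{k+nN}$ likewise. The function $\ln W_0$ changes by $O(\mu_1)$ per round trip. Step (i), Eq. (14) and the Arzelà–Ascoli theorem give locally uniform limits along a subsequence. The other kinks drop out of Eq. (14) because $[\eta_1,\eta_2]\subset(-\lambda,\nu)$. The homogeneous solution $e^{\int a}$ is excluded because $A<\eta_1$.

The limits therefore satisfy (13), or the same recursion started from zero if they reach the initial history. The last function $y_0$ may be defined only on a left half-line, which contains $0$ and the point of attainment. By step (ii) all limits vanish, contradicting the normalization.

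If instead the time of attainment moves away from all kinks, we centre the $y_n$ at its translates by $nT_0$. The limit recursion has constant coefficients and norm at most $\rho_1<\rho$. A limit that straddles $t=0$ has zero data and zero input. Again all limits vanish, which proves (15).

*(iv) Continuation.* By (15), $w$ and the $\delta_k$ are $O(\mu)$ up to $t_K$. Solve Eq. (14) until one time unit after the free value of $t_{K+1}$, which takes at most two delay intervals. While $w$ is small, $\int_s^t\tilde a\le C+A(t-s)/2$, so $w$ remains $O(\mu)$.

Since $\dot\Phi(0)\ne0$, the next passage time lies within $O(\mu)$ of its free value. Adopting it changes $Z$ by $O(\mu)$, and all gaps remain at least $L-1$. For $\mu\ll\mu_1$, step (iii) applies again with the same constant. The induction starts in the same way from $t=0$.

*(v) The limit.* Suppose that (12) fails along a sequence with $\epsilon_0\to0$ and $L\to\infty$. Then (15) forces $\rho^{t_k/T_0}=O(\omega_k)$. The number of earlier round trips thus diverges, and $W(t_k)/\omega_k\to1$.

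Repeat the limit of step (iii), dividing now by $\omega_k$. Near the kink, $\mathcal R=-\mathcal L\Upsilon+o(\omega_k)$ and $w(t_k)=-\Upsilon(0)+o(\omega_k)$. The limit of $\Upsilon/\omega_k$ does not depend on $n$, because the gaps change by $O(\mu)$ per round trip. The differences $y_n-y_{n-1}$ therefore satisfy (13) and vanish, as do the differences of the $\hat\delta_n$. The common limit solves Eq. (10). So the left side of (12) is $o(\omega_k)$, a contradiction. This proves Result 3.

*Molecules.* Let $\Phi(t)+\Phi(t-l)+w$ solve Eq. (2) with drift $r+\delta$, where $\Phi$ is stable, $l$ is large, and $\sup|w|$ and $\delta$ are small. Place the centres at passage times. Steps (iii) and (v) apply with all $y_n$ equal and with $W$ interpolating between $e^{-\nu l}$ and $e^{-\lambda l}$, constant outside.

Here all slopes in $(-\lambda,\nu)$ are allowed, for either sign of $B$. Indeed, if $\mathcal Ly=\hat\delta\,b\,\dot\Phi(t+r)$ and $y(0)=0$, integration against $V$ gives $\hat\delta=0$, and the tail property gives $y=0$. The background equation likewise has no nonzero solution with such growth. At the second kink we obtain
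$$\delta=F_+e^{-\lambda l}\,[1+o(1)]>0.$$
*Every weakly bound pair of stable LSs thus lags behind a single LS*, even when the leading tail oscillates.

*Cooperative LSs.* We next verify stability for the LSs of Sec. III. Almost everywhere,
$$-\tfrac d{dt}|V|-a|V|-b(t-r)|V(t-r)|\le0.$$
The integral of the left side against $\dot\Phi>0$ vanishes. So $|V|$ solves the adjoint equation, and $V=|V|$ by forward uniqueness. A zero of $V$ would spread forward and then, since $b>0$, backward. Hence $V>0$, $\ell(U)>0$ and $E'(1)\ne0$.

A localized solution of Eq. (8) with $|\zeta|\le1$ satisfies $\mathcal L|u|\le0$. Integration against $V$ gives equality, so $u$ is a multiple of $\dot\Phi e^{i\vartheta(t)}$. Then
$$i\dot\vartheta\,\dot\Phi=b\,\dot\Phi(t+r)\big[\zeta e^{i\vartheta(t+r)-i\vartheta(t)}-1\big].$$
The real part forces the bracket to vanish. Thus $\vartheta$ is constant and $\zeta=1$, so the LS is stable.

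For large $C$, the positive function $v=e^{Ct}\dot\Phi$ satisfies $\dot v\ge b_0v(t+r)$ with $b_0>0$. Hence $v(t)\ge\frac12b_0r\,v(t+r/2)$, which excludes superexponential decay at $-\infty$. Positivity excludes an oscillating leading term, so $\alpha_->0$. The same argument for $V(-t)$ gives $\beta>0$. As $h'(\nu)<0$, we obtain $F_-<0$.

It remains to compare the ranges of the two forces. For $B>0$, $\lambda$ increases and $\nu$ decreases with $r$. Both equal $\sigma_*=\sqrt{c^2+2cB}$ at the drift $r_*$ defined by $\cosh\sigma_*r_*=1+c/B$.

Insert $r'=r_*$ and the sine-Gordon kink $\Psi=4\arctan e^{\sigma_*t}$, suggested by [2], into $\mathcal N$. With $x=\sigma_*t$ and $\xi=x+\sigma_*r_*$, its increment satisfies
$$\sin\frac D2=\frac{\sinh\xi-\sinh x}{\cosh x\cosh\xi},\qquad\cos\frac D2=\frac{1+\sinh x\sinh\xi}{\cosh x\cosh\xi},$$
and $\max D=4\arctan\sqrt{c/2B}$. The addition formulas give $f(\Psi)+g(D)-\dot\Psi=2Q/\cosh^2x$, where
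$$Q=\gamma+\frac{\tan\psi}B(\sigma_*-c\tanh\xi)^2-\frac{c\,(2\sigma_*-c\tanh\xi)}{B\cosh\xi}.$$
Since $c\le\sigma_*$,
$$\big|Q/c-\tan\theta_s-2\tan\psi\big|\le e_*\equiv(3+4|\tan\psi|)\,\sigma_*/B.$$
We have $G\ge g$ for $D\ge0$, with equality up to $D_+$. By (7), $Q>0$ implies $r<r_*$. Likewise $Q<0$ and $\max D\le D_+$ imply $r>r_*$.

**Result 4.** *Every cooperative LS is stable and repels both neighbours: $F_-<0<F_+$. The causal force has the longer range, $\lambda<\nu$, if $\tan\theta_s+2\tan\psi>e_*$. The anti-causal force has the longer range if $\tan\theta_s+2\tan\psi<-e_*$ and $4\arctan\sqrt{c/2B}\le D_+$. At fixed $\psi$ one has $e_*=O(\chi^{-1/2})$, so for strong feedback the boundary tends to*
$$\tan\theta_s=-2\tan\psi .$$

## V. Conclusion

We have proved the interaction law of the time-delayed Adler model, uniformly in the delay and in the number of LSs. Its causal coefficient is $-1/[\lambda E'(1)]$, which stability forces to be positive. This agrees with the four positive values of $F_+$ listed in [4] and with the repulsion observed in [2]. The argument depends on the equation being scalar, so it does not conflict with the attraction found in the multi-component model of [5].

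For strong feedback we have also proved existence, stability and convergence to equidistant trains from a large explicit set of histories, and we have determined which force has the longer range. Condition (6) is only sufficient and does not reach the values $\chi\le2$ simulated in [4]. There, Result 3 takes the existence and stability of one LS as its hypothesis. Proving that hypothesis at weak feedback, and describing tightly bound molecules, remain open.
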